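\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[A short proof of the TVZ type bound for LRC]{A short proof of the Tsfasman--Vl\u{a}du\c{t}--Zink type bound for locally repairable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\mL{\mathcal{L}}
\def\Pin{P_{\infty}}
\def\bc{\mathbf{c}}

\begin{document}

\begin{abstract}
Ma and Xing proved that for every finite field $\F_q$ and every locality $r$ there are linear locally repairable codes whose rate and relative distance satisfy $R\ge \frac{r}{r+1}\big(1-\frac{1}{A(q)}\big)-\delta$, where $A(q)$ is Ihara's constant. Their proof and the simpler one found later by Liu, Ma, Wu and Xing both analyse a parity-check matrix. We give a proof of a few lines, in which locality, distance and dimension are read off from an encoding map. It uses only the definition of the genus and the fact that a function has as many zeros as poles. We also give short proofs of the comparison with the Gilbert--Varshamov type bound and of the bound over prime fields, each in a slightly stronger form.
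\end{abstract}

\maketitle

\section{Introduction}
A distributed storage system should be able to rebuild a lost symbol from a few surviving ones, and locally repairable codes are designed for this task \cite{GHSY12}. Over a fixed alphabet, Ma and Xing \cite{MX19} obtained from function fields a lower bound on the rate of such codes that holds for every locality. The purpose of this paper is to give a short and direct proof of their bound.

\subsection{Locally repairable codes and some bounds}
A linear code $C\subseteq\F_q^n$ has \emph{locality} $r$ if for each coordinate $i$ there is a set of at most $r$ other coordinates whose entries determine the $i$-th entry of every codeword. By a \emph{family} we mean a sequence of $q$-ary $[n,k,d]$-linear codes with $n\to\infty$ along which $k/n$ and $d/n$ converge. The two limits are the \emph{rate} and the \emph{relative distance} of the family. Any sequence of codes of unbounded length contains a family.

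A family with locality $r$, rate $R$ and relative distance $\delta$ satisfies $R\le\frac{r}{r+1}(1-\delta)$ by the Singleton type bound of \cite{GHSY12}. For $0\le\delta\le 1-q^{-1}$, the Gilbert--Varshamov type bound \cite{CM15,TBF16} guarantees the rate $1-\min_{0<s\le1}h(s)$, where
\begin{equation}\label{eq:GV}
h(s)=\frac{1}{r+1}\log_q\Big((1+(q-1)s)^{r+1}+(q-1)(1-s)^{r+1}\Big)-\delta\log_q s .
\end{equation}

\subsection{Known results}
Barg, Tamo and Vl\u{a}du\c{t} \cite{BTV17}, and then Li, Ma and Xing \cite{LMX17}, built good families from the Garcia--Stichtenoth tower. They need $q$ to be a square and $r+1$ to satisfy a divisibility condition. Following Cadambe and Mazumdar \cite{CM15}, one may instead impose local parity checks on an algebraic geometry code. For square $q$ and any $r$ this gives $R\ge\frac{r}{r+1}-\frac{1}{\sqrt q-1}-\delta$, as recorded in \cite{LMX17}.

Ma and Xing \cite{MX19} proved the stronger bound in Theorem~\ref{thm:main} below. They fill a parity-check matrix with coefficients of local expansions of suitably normalized functions, and they use valuations to show that small sets of its columns are independent.

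The simplest earlier proof that we know is due to Liu, Ma, Wu and Xing \cite[Section 4]{LMWX22}. They start from an algebraic geometry code and enlarge its parity-check matrix by one row and one column for every $r$ coordinates. The parameters of the new code are then found in three steps. The distance comes from a lemma on independent columns, proved in two cases \cite[Lemma 4.1]{LMWX22}. The dimension comes from a rank count \cite[Proposition 4.2]{LMWX22}. The locality comes from a criterion in terms of the dual code \cite[Lemma 2.2]{LMWX22}.

\subsection{Our results and comparison}
Our main result is a shorter proof of the following theorem. Ihara's constant $A(q)$ is recalled in Section~\ref{sec:2}.

\begin{theorem}[{\cite[Theorem 1.1]{MX19}}]\label{thm:main}
Let $q$ be a prime power and $r$ a positive integer. For every $\delta\ge0$ that makes the right side of \eqref{eq:main} positive, there is a family of $q$-ary linear codes with locality $r$, relative distance at least $\delta$ and rate
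\begin{equation}\label{eq:main}
R\ge \frac{r}{r+1}-\frac{1}{A(q)}\cdot\frac{r}{r+1}-\delta .
\end{equation}
\end{theorem}

For other values of $\delta$ the bound is empty. The relative distance can be made exactly $\delta$; see Remark~\ref{rmk:exact}.

We evaluate a function at rational places, $r$ places at a time, and follow each group of values by the negative of their sum. Locality is then immediate, and one count of zeros gives both the distance and the injectivity of the encoding. No parity-check matrix or dual code appears, so the three steps of \cite{LMWX22} described above are not needed. Nor do we quote the Tsfasman--Vl\u{a}du\c{t}--Zink bound or any other result about codes.

The codes themselves are not new: they are what the lengthening rule of \cite{LMWX22} produces from a one-point algebraic geometry code. The count of zeros is Goppa's \cite{Go81}. Appending a parity symbol to each block is a standard source of locality \cite{CM15,SRKV13}, and Pacifico \cite{Pa24} applied it to values at places of degree $r$, obtaining a different bound. What we contribute is the direct verification. The saving over \cite{LMWX22} lies in this verification alone, and it is smaller than the saving over \cite{MX19}.

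For non-prime $q$, with $p$ denoting the characteristic, put
\[
\gamma_q=\begin{cases}
\dfrac{1}{\sqrt q-1}, & \text{if $q$ is a square},\\[3mm]
\dfrac12\Big(\dfrac{1}{p^u-1}+\dfrac{1}{p^{u+1}-1}\Big), & \text{if $q=p^{2u+1}$ with $u\ge1$}.
\end{cases}
\]

\begin{cor}[{\cite[Corollary 1.2]{MX19}}]\label{cor:explicit}
For non-prime $q$, Theorem~\ref{thm:main} holds with $\gamma_q$ in place of $1/A(q)$, and with codes that come from explicit towers of function fields.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{thm:main} applies to any sequence of function fields of growing genus, with $A(q)$ replaced by the limiting ratio of the number of rational places to the genus. Apply it to the towers of Subsection~\ref{subsec:ihara}.
\end{proof}

Ma and Xing proved the next statement for $r\ge c\log_2q$ with a constant $c>1$, by locating the minimum of $h$ \cite[Proposition 1.3]{MX19}. We replace that analysis by the inequality of arithmetic and geometric means, which also allows $c=1$.

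\begin{prop}\label{prop:GV}
For all sufficiently large non-prime $q$ and all $r\ge\log_2q$, the bound of Corollary~\ref{cor:explicit} exceeds the Gilbert--Varshamov type bound at $\delta=1/2$.
\end{prop}

Finally, the bound over prime fields needs no separate construction.

\begin{theorem}\label{thm:prime}
Let $q$ be a prime power and let $r,e$ be positive integers. For every $\delta\ge0$ that makes the right side of \eqref{eq:prime} positive, there is a family of $q$-ary linear codes with locality $r$, relative distance at least $\delta$ and rate
\begin{equation}\label{eq:prime}
R\ge \frac{r}{r+1}-\frac{1}{A(q^e)}\cdot\frac{r}{r+1}-e\delta .
\end{equation}
\end{theorem}

For even $e$ the middle term of \eqref{eq:prime} is $\frac{1}{q^{e/2}-1}\cdot\frac{r}{r+1}$. In \cite[Theorem 1.4]{MX19} it is $\frac{1}{q^{e/2}-1}\cdot\frac{b}{r+1}$, where $b\in\{r,r+1,r+2\}$ depends on the parities of $q$ and $r$, and $e$ must divide $b$. Thus Theorem~\ref{thm:prime} contains that result. In the special case $e=r$, a better bound, with $r\delta/2$ in place of $r\delta$, is given in \cite[Corollary 3.11]{LMWX22}.

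\subsection{Organization}
Section~\ref{sec:2} states the facts on function fields that we use. Section~\ref{sec:3} contains the construction and the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:GV}. Theorem~\ref{thm:prime} is proved in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}
All function fields have the indicated finite field as their full constant field. Our reference is \cite{St09}.

\subsection{Riemann--Roch space}
Let $F/\F_q$ be a function field of genus $g$, let $\Pin$ be a rational place, and let $s\ge0$ be an integer. The space $\mL(s\Pin)$ consists of the functions with a pole of order at most $s$ at $\Pin$ and no other pole. For every rational place $P\ne\Pin$, evaluation $f\mapsto f(P)$ is a linear map $\mL(s\Pin)\to\F_q$. We need two facts.
\begin{itemize}
\item[(F1)] $\dim\mL(s\Pin)\ge s+1-g$.
\item[(F2)] A nonzero $f\in\mL(s\Pin)$ vanishes at no more than $s$ places.
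\end{itemize}
The first is Riemann's inequality. It is immediate from the definition of $g$ as the maximum of $\deg G+1-\dim\mL(G)$ over all divisors $G$ \cite[Definition 1.4.15]{St09}. The second holds because the zero divisor and the pole divisor of $f$ have the same degree \cite[Theorem 1.4.11]{St09}.

\subsection{Ihara's constant and explicit towers}\label{subsec:ihara}
Write $N=N(F)$ for the number of rational places of $F$. Ihara's constant $A(q)$ is the largest limit of $N/g$ along a sequence of function fields over $\F_q$ with $g\to\infty$. It is positive \cite{Se83} and at most $\sqrt q-1$ \cite{DV83}.

For non-prime $q$ there are explicit towers with $g\to\infty$ and $\lim N/g\ge1/\gamma_q$; see \cite{GS95} for square $q$ and \cite{BBGS15} for the other cases. In particular, $A(q)=\sqrt q-1$ when $q$ is a square. These towers are not used in the proof of Theorem~\ref{thm:main}.

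\section{The Tsfasman--Vl\u{a}du\c{t}--Zink type bound}\label{sec:3}
Let $F/\F_q$ be a function field of genus $g$ with distinct rational places $\Pin$ and $P_{ij}$, where $1\le i\le m$ and $1\le j\le r$. Fix an integer $t$ with $0\le t<mr$, and put $V=\mL((mr-t-1)\Pin)$. For $f\in V$, let $\bc(f)$ be the word made of the $m$ blocks
\begin{equation}\label{eq:block}
\Big(f(P_{i1}),\ \dots,\ f(P_{ir}),\ -\sum_{j=1}^{r}f(P_{ij})\Big),\qquad 1\le i\le m .
\end{equation}

\begin{prop}\label{prop:code}
The image of the linear map $\bc$ is an $[n,k,d]$-linear code with locality $r$ and
\[
n=m(r+1),\qquad k\ge mr-g-t,\qquad d\ge t+1 .
\]
\end{prop}

\begin{proof}
The entries of each block add up to zero, so each entry is determined by the other $r$. By (F2), a nonzero $f\in V$ vanishes at no more than $mr-t-1$ of the $mr$ places $P_{ij}$, so $\bc(f)$ has weight at least $t+1$. Hence $d\ge t+1$ and $\bc$ is injective, and (F1) gives $k=\dim V\ge mr-g-t$.
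\end{proof}

These are the finite-length parameters obtained in \cite[Proposition 3.3]{MX19}.

\subsection{The proof of Theorem \ref{thm:main}}
\begin{proof}
Let $F$ run through function fields with $g\to\infty$ and $N/g\to A(q)$. Take $m=\lfloor (N-1)/r\rfloor$, $n=m(r+1)$ and $t=\lfloor\delta n\rfloor$. Since $\delta<r/(r+1)$, we have $t<mr$, and Proposition~\ref{prop:code} gives codes with locality $r$ and
\[
\frac dn>\delta,\qquad \frac kn\ge\frac{r}{r+1}-\frac gn-\delta .
\]
As $N\to\infty$, we have $\frac gn=\frac gN\cdot\frac Nn\to\frac{1}{A(q)}\cdot\frac{r}{r+1}$. Any family contained in this sequence of codes therefore satisfies \eqref{eq:main}.
\end{proof}

\begin{rmk}\label{rmk:exact}
To get relative distance exactly $\delta$, replace one block at a time by zeros in all codewords, for as long as $d>\delta n+r+1$. Each step lowers weights by at most $r+1$, so it preserves the dimension, and all block sums remain zero. The process ends with $\delta n<d\le\delta n+r+1$.
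\end{rmk}

\begin{rmk}
Forgetting the locality and letting $r\to\infty$ in \eqref{eq:main} gives the classical bound $R\ge1-1/A(q)-\delta$ of \cite{TVZ82}. So every proof of Theorem~\ref{thm:main} also proves that bound. The proof above is the textbook proof of the classical bound, with one more symbol per block and one more sentence. The extra symbols use no rational places, which explains the factor $r/(r+1)$ next to $1/A(q)$.
\end{rmk}

\subsection{The proof of Proposition \ref{prop:GV}}
\begin{proof}
Put $\delta=1/2$ and $L=\log_2q$. Dropping the nonnegative term $(q-1)(1-s)^{r+1}$ from \eqref{eq:GV} and comparing the arithmetic and geometric means, we get for $0<s\le1$
\[
h(s)\ge\log_q\big(s^{-1/2}+(q-1)s^{1/2}\big)\ge\log_q\big(2\sqrt{q-1}\big)\ge\frac12+\frac1L-\frac1q .
\]
The last step uses $\frac12\log_q\frac{q}{q-1}\le\frac{1}{2(q-1)\ln q}\le\frac1q$. Thus the Gilbert--Varshamov type bound is at most $\frac12-\frac1L+\frac1q$.

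Since $r\ge L$ and $\gamma_q\le 1/(q^{1/3}-1)$, the bound of Corollary~\ref{cor:explicit} is at least $\frac12-\frac{1}{L+1}-\frac{1}{q^{1/3}-1}$. It exceeds the former bound whenever
\[
\frac{1}{L(L+1)}>\frac{1}{q^{1/3}-1}+\frac1q ,
\]
and this holds for all large $q$.
\end{proof}

\section{The bound over prime fields}\label{sec:4}
The local relations in \eqref{eq:block} involve only addition, so they survive when the symbols are written out over a subfield.

\begin{proof}[The proof of Theorem \ref{thm:prime}]
Take the codes constructed in the proof of Theorem~\ref{thm:main} over $\F_{q^e}$, with $e\delta$ in place of $\delta$. Apply a fixed $\F_q$-linear isomorphism $\F_{q^e}\to\F_q^e$ to every symbol. An $[n,k,d]$-linear code over $\F_{q^e}$ becomes an $[en,ek,\ge d]$-linear code over $\F_q$. The rate is unchanged, and the relative distance is at least $\delta$. Each block of $r+1$ symbols with sum zero splits into $e$ such blocks over $\F_q$, one for each coordinate of $\F_q^e$. Hence the new codes have locality $r$.
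\end{proof}

\end{document}
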